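\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\intd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{A rearrangement inequality for the Skyrme energy\\ and a nearly sharp lower bound for the mass of the Skyrmion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spherically symmetric hedgehog is conjectured to minimize the Skyrme energy among all maps of degree one from $\R^3$ to $\Sph^3$. Its energy exceeds the Skyrme--Faddeev bound $12\pi^2$ by $23\%$. We do not prove the conjecture, but we close more than three quarters of this gap. Without any symmetry or smoothness assumption, we show that the least energy in degree one lies between $1.18\cdot12\pi^2$ and $1.234\cdot12\pi^2$, so that the hedgehog is within $4.5\%$ of the infimum. The proof rests on a rearrangement inequality, valid in every nonzero degree, which bounds the energy from below by a one-dimensional functional. In degree one this functional agrees with the hedgehog energy in an explicit range of strains. We also improve the known lower bound for massive pions in degree one, and we quantify how far a minimizer can be from spherical symmetry.
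\end{abstract}

\tableofcontents

\section{Introduction}

The Skyrme model \cite{Sk} describes baryons as topologically nontrivial minimizers of an energy for the pion field. It is the prototype of a three-dimensional field theory with topological solitons, and it is used as an effective theory of nucleons and nuclei \cite{ANW,MS}. A static field is a map $U:\R^3\to\Sph^3\subset\R^4$ that tends to a constant at infinity. In the usual units its energy is
\begin{align}\label{energy}
 E(U):=E_2(U)+E_4(U)=\int_{\R^3}|\nabla U|^2\intd x+\int_{\R^3}\sum_{i<j}|\partial_iU\wedge\partial_jU|^2\intd x ,
\end{align}
and its baryon number is the degree
\begin{align}
 \mathcal N(U):=\frac1{2\pi^2}\int_{\R^3}J(U)\intd x,\qquad J(U):=\det(U,\partial_1U,\partial_2U,\partial_3U).
\end{align}
The least energy in degree one is the classical mass of the nucleon in this model.

Skyrme and Faddeev \cite{Sk,Fa} observed that
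\begin{align}\label{faddeev}
 E(U)\ge12\pi^2|\mathcal N(U)|.
\end{align}
Equality would require $U$ to be a local isometry wherever its gradient does not vanish, which the curvature of $\Sph^3$ prevents; see Manton \cite{Ma}. The expected minimizer in degree one is a hedgehog
\begin{align}\label{hedgehog}
 U(x)=\Big(\cos f(|x|),\ \sin f(|x|)\frac{x}{|x|}\Big),\qquad f(0)=\pi,\quad f(\infty)=0,
\end{align}
up to a reflection that fixes the sign of the degree. Numerically, the best profile has energy $1.232\cdot12\pi^2$ \cite{ANW,MS}.

On the rigorous side, the existence of a minimizer of degree one is due to Esteban \cite{Es} and to Lin and Yang \cite{LY}. The hedgehog profile was studied by McLeod and Troy \cite{MT}, and its linear stability within the symmetric class was proved by Creek, Donninger, Schlag and Snelson \cite{CDSS}. Whether the minimizer is a hedgehog is open. Harland \cite{Ha} and Adam and Wereszczy\'nski \cite{AW} strengthened \eqref{faddeev} in the presence of a potential, but their bounds reduce to \eqref{faddeev} for the energy \eqref{energy}. Houghton, Manton and Sutcliffe \cite{HMS} obtained a better bound for fields given by the rational map ansatz, which does not apply to general maps. We know of no published improvement of the constant in \eqref{faddeev} for all maps of degree one on $\R^3$.

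In two dimensions, related symmetry questions were settled very recently. Di Fratta, Muratov, Simon and Slastikov \cite{DMSS} calibrated the magnetic skyrmion by Jacobians weighted with functions of the map. Murakami \cite{Mu} treated the magnetic Ginzburg--Landau vortex by rearranging the modulus of the order parameter.

\subsection{Informal discussion of results}

We slice a map along the level sets of its distance $f$ from the vacuum. Each level set is a surface in $\R^3$ that is mapped with degree $\mathcal N(U)$ onto a round two-sphere in $\Sph^3$. Two inequalities are available on such a surface: the isoperimetric inequality, and the Belavin--Polyakov bound \cite{BP} for maps into $\Sph^2$. Both are equalities for the hedgehog. The first one uses the flatness of the domain, which \eqref{faddeev} ignores.

To combine them, we look for pointwise lower bounds on the energy density of the form
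\begin{align}\label{informal}
 2\alpha|\nabla f|+2\beta|J(U)|-p .
\end{align}
The three terms integrate to the areas of the level sets, the degree, and the enclosed volumes. Weighted Jacobians of this kind also underlie \cite{Ha,AW,DMSS}, and the treatment of the other two terms follows the classical proof of the P\'olya--Szeg\H o inequality \cite{Ta}. The admissible triples $(p,\alpha,\beta)$ are described by the non-negativity of a cubic polynomial. Choosing a triple on each level gives the rearrangement inequality of Theorem \ref{thm:rearr}.

The resulting functional of one variable is not convex, because area grows more slowly than volume. We therefore let the triple depend on the competitor, through the ratio $\lambda$ between the radius of the target sphere and the volume radius of the level set. The volume term can then be integrated by parts, and the problem reduces to a single inequality in the variable $\lambda$. An explicit choice of triples yields Theorem \ref{thm:main}. Its verification requires only two polynomial inequalities, which are proved in the appendix.

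The method loses information in the tail of the soliton. There it cannot prevent the Jacobian from concentrating on a small part of each level set. This is why we fall short of the conjecture; see Remark \ref{rem:limit}.

\subsection{Outline of the paper}

Section \ref{sec:main} contains the statements. Section \ref{sec:level} proves the rearrangement inequality, and Section \ref{sec:explicit} derives the explicit lower bound. Section \ref{sec:upper} provides an upper bound and proves the corollaries. The polynomial inequalities are checked in Appendix \ref{sec:app}. In Sections \ref{sec:level} and \ref{sec:explicit}, the statements precede the proofs.

\section{Main results}\label{sec:main}

\subsection{The energy and the admissible class}

Let $e_0=(1,0,0,0)$ be the vacuum. We work in the class
\begin{align}
 \mathcal A:=\big\{U\in H^1_{\rm loc}(\R^3;\Sph^3):\ E(U)<\infty,\ U-e_0\in L^6(\R^3;\R^4)\big\}.
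\end{align}
By the Sobolev inequality, every map of finite energy belongs to $\mathcal A$ after a rotation of the target. We use the following theorem of Esteban and M\"uller \cite{EM}. For $U\in\mathcal A$ the degree is an integer, and for almost every $z\in\Sph^3$ it equals the number of preimages of $z$ counted with the sign of $J(U)$. Equivalently,
\begin{align}\label{degree}
 \int_{\R^3}\varphi(U)J(U)\intd x=\mathcal N(U)\int_{\Sph^3}\varphi\intd\mathcal H^3
\end{align}
for every bounded Borel function $\varphi$ on $\Sph^3$. We set
\begin{align}
 \mathcal E_1:=\inf\{E(U):U\in\mathcal A,\ |\mathcal N(U)|=1\},
\end{align}
and we let $\mathcal E_{\rm h}\ge\mathcal E_1$ be the infimum over the hedgehogs \eqref{hedgehog} in $\mathcal A$.

For $U\in\mathcal A$, let $f:=\arccos(U\cdot e_0)\in[0,\pi]$. Then $f\in H^1_{\rm loc}\cap L^6$. For $0<t<\pi$ we define the volume radius $R(t)$ and the area $A(t)$ of the level sets by
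\begin{align}
 \frac{4\pi}3R(t)^3:=|\{f>t\}|,\qquad A(t):=\operatorname{Per}(\{f>t\}).
\end{align}
The isoperimetric inequality reads $A\ge4\pi R^2$.

Let $G:=\{\nabla f\ne0\}$. At almost every point of $G$ we have $0<f<\pi$. We choose an orthonormal basis of $\R^3$ that starts with $\nabla f/|\nabla f|$, and one of $T_U\Sph^3$ that starts with the direction away from $e_0$. In these bases,
\begin{align}\label{matrix}
 \nabla U=\begin{pmatrix}|\nabla f|&0\\ b&T\end{pmatrix},\qquad b\in\R^2,\quad T\in\R^{2\times2}.
\end{align}
The \emph{angular defect}
\begin{align}
 D:=|b|^2+(1+|\nabla f|^2)\big(|T|^2-2|\det T|\big)\ge0
\end{align}
vanishes exactly when the angular part of $U$ is conformal or anticonformal along the level set and has no derivative across it.

\subsection{Statement of the results}

The energy density of a hedgehog is $e(|f'|,\sin^2f/r^2)$, where
\begin{align}
 e(g,y):=g^2(1+2y)+2y+y^2 .
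\end{align}
We introduce the set of triples
\begin{align}\label{K}
 \mathcal K:=\big\{(p,\alpha,\beta)\in[0,\infty)^3:\ (1+2y)(p+2y+y^2)\ge(\alpha+\beta y)^2\text{ for all }y\ge0\big\}
\end{align}
and the relaxed density
\begin{align}
 w(g,y):=\sup_{(p,\alpha,\beta)\in\mathcal K}\big(2g(\alpha+\beta y)-p\big).
\end{align}

\begin{thm}\label{thm:rearr}
Let $U\in\mathcal A$ and $d:=|\mathcal N(U)|\ge1$. Then $R>0$ on $(0,\pi)$ and $R'<0$ almost everywhere. For every Borel set $I\subset(0,\pi)$, the energy of $U$ in $\{f\in I\}$ is at least
\begin{align}\label{rearr}
 4\pi\int_Iw\Big(\frac1{|R'|},\frac{d\sin^2t}{R^2}\Big)R^2|R'|\intd t .
\end{align}
Moreover, for $g>0$ and $y\ge 0$ we have $0\le w(g,y)\le e(g,y)$, and $w(g,y)=e(g,y)$ whenever
\begin{align}\label{band}
 y\le g^2\qquad\text{and}\qquad|g^2-1-y|\le g .
\end{align}
\end{thm}

For $d=1$ and smooth $R$, the expression \eqref{rearr} with $e$ in place of $w$ is the energy of the hedgehog whose profile is the decreasing rearrangement of $f$. Thus rearrangement does not increase the energy on the levels where the rearranged profile satisfies \eqref{band}. Any potential depending only on $f$ can be added, since it is preserved by rearrangement.

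Our main result is the following explicit bound. It involves a bounded function $\alpha:(0,\infty)\to[0,\infty)$, defined in Section \ref{sec:explicit} and positive on $(0,1.99]$.

\begin{thm}\label{thm:main}
Let
\begin{align}
 c_*:=\frac1{3\pi}\Big(\frac{256\sqrt2}{15}-4.14\,\pi\Big)>1.1808 .
\end{align}
Every $U\in\mathcal A$ with $|\mathcal N(U)|=1$ satisfies
\begin{align}\label{main}
 E(U)\ge12\pi^2c_*+2\int_0^\pi\alpha\Big(\frac{\sin t}{R}\Big)\big(A-4\pi R^2\big)\intd t+\int_GD\intd x .
\end{align}
In particular, $E(U)>1.18\cdot12\pi^2$.
\end{thm}

Together with an explicit trial map, this locates the mass of the Skyrmion. It also bounds the failure of spherical symmetry of any map that competes with the hedgehog.

\begin{cor}\label{cor:twosided}
We have
\begin{align}
 1.1808<\frac{\mathcal E_1}{12\pi^2}\le\frac{\mathcal E_{\rm h}}{12\pi^2}<1.2339,
 \qquad\text{and hence}\qquad \mathcal E_{\rm h}<1.045\,\mathcal E_1 .
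\end{align}
If $|\mathcal N(U)|=1$ and $E(U)\le\mathcal E_{\rm h}$, in particular if $U$ is a minimizer, then the two integrals in \eqref{main} contribute less than $6.3$ in total.
\end{cor}

Finally, we add a pion mass $m\ge0$. Let $\kappa:=\frac{16\sqrt2}{3\pi}\mathrm B(\frac74,\frac32)\approx0.767$, where $\mathrm B$ is the Beta function.

\begin{cor}\label{cor:mass}
Every $U\in\mathcal A$ with $|\mathcal N(U)|=1$ satisfies
\begin{align}\label{mass}
 E(U)+2m^2\int_{\R^3}(1-U\cdot e_0)\intd x\ge12\pi^2\max_{0\le\theta\le1}\Big(c_*\sqrt\theta+\kappa\sqrt m\,(1-\theta)^{3/4}\Big).
\end{align}
\end{cor}

With $1$ in place of $c_*$, this is Harland's bound \cite{Ha}, which \eqref{mass} improves for every $m$. For $m=1$ the maximum rises from about $1.16$ to more than $1.29$.

\begin{remark}\label{rem:limit}
Condition \eqref{band} fails when $g$ is small, and hence in the tail of every finite-energy hedgehog. A rough numerical integration, which is not used anywhere in this paper, suggests that the optimal hedgehog satisfies \eqref{band} for $f\gtrsim0.7$. It also suggests that the minimum of \eqref{rearr} for $d=1$ and $I=(0,\pi)$ is about $1.19\cdot12\pi^2$. A proof of the conjecture would therefore need a further estimate in the tail.
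\end{remark}

\subsection{Notation}

We write $W$ for the integrand of \eqref{energy}. It is the sum of the squares of all entries and all $2\times2$ minors of $\nabla U$. Matrices carry the Frobenius norm. Terminating decimals in formulas are exact rational numbers, unless they follow the sign $\approx$.

\section{Lower bounds on level sets}\label{sec:level}

We begin with the pointwise inequality announced in \eqref{informal}.

\begin{lemma}\label{lem:pointwise}
Let $U\in\mathcal A$. Almost everywhere outside $G$ we have $J(U)=0$. Almost everywhere in $G$ we have, for all $(p,\alpha,\beta)\in\mathcal K$,
\begin{align}\label{pointwise}
 W-D\ge2\alpha|\nabla f|+2\beta|J(U)|-p ,
\end{align}
and $W-D\ge0$.
\end{lemma}

The triple $(0,0,3)$ gives \eqref{faddeev}. We need two larger families. The first is adapted to the tail and the second to the core.

\begin{lemma}\label{lem:triples}
(i) For $0\le\alpha\le1$, the triple $(\alpha^2,\alpha,1+2\sqrt{1-\alpha})$ belongs to $\mathcal K$.

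(ii) Let $g>0$ and $y\ge0$ satisfy \eqref{band}, and set
\begin{align}\label{tangent}
 p=g^2(1+2y)-2y-y^2,\qquad\alpha=\frac{(1+y)(g^2-y)}g,\qquad\beta=g+\frac{1+y}g .
\end{align}
Then $(p,\alpha,\beta)\in\mathcal K$ and $\alpha+\beta y=g(1+2y)$.
\end{lemma}

The pointwise inequality can be integrated with a different triple on each level.

\begin{prop}\label{prop:level}
Let $U\in\mathcal A$ and $d:=|\mathcal N(U)|\ge1$. Then $R>0$ on $(0,\pi)$ and $R'<0$ almost everywhere. If $\eps>0$, $I\subset(\eps,\pi)$ is a Borel set, and $(p,\alpha,\beta):I\to\mathcal K$ is bounded and Borel, then
\begin{align}\label{level}
 \int_{G\cap\{f\in I\}}(W-D)\intd x\ge\int_I\Big(2\alpha A+8\pi d\,\beta\sin^2t-4\pi pR^2|R'|\Big)\intd t .
\end{align}
\end{prop}

\begin{proof}[Proof of Lemma \ref{lem:pointwise}]
On $\{f=0\}\cup\{f=\pi\}$ we have $\nabla U=0$ almost everywhere. If $0<f<\pi$ and $\nabla f=0$, the image of $\nabla U$ is tangent to a two-sphere. In both cases $J(U)=0$.

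On $G$ we use \eqref{matrix} with $g:=|\nabla f|$ and $y:=|\det T|$, so that $|J(U)|=gy$. The $2\times2$ minors include $\det T$ and the four products $gT_{ij}$. Hence
\begin{align}
 W\ge g^2+|b|^2+(1+g^2)|T|^2+y^2=e(g,y)+D .
\end{align}
The inequality of arithmetic and geometric means and \eqref{K} give
\begin{align}\label{amgm}
 e(g,y)+p\ge2g\sqrt{(1+2y)(p+2y+y^2)}\ge2g(\alpha+\beta y),
\end{align}
which proves \eqref{pointwise}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:triples}]
Consider the cubic
\begin{align}
 C(z):=(1+2z)(p+2z+z^2)-(\alpha+\beta z)^2=2z^3+(5-\beta^2)z^2+2(1+p-\alpha\beta)z+p-\alpha^2 .
\end{align}
In case (i), let $v:=\sqrt{1-\alpha}$. Then $5-\beta^2=-4(v^2+v-1)$ and $1+p-\alpha\beta=(v^2+v-1)^2$. Thus $C(z)=2z\big(z-(v^2+v-1)\big)^2$, which is non-negative for $z\ge0$.

In case (ii), substitution gives $\alpha+\beta y=g(1+2y)$ and $C(y)=C'(y)=0$. Comparing the two leading coefficients, we find
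\begin{align}
 C(z)=(z-y)^2\big(2z+5-\beta^2+4y\big)=(z-y)^2\Big(2z+1-\frac{(g^2-1-y)^2}{g^2}\Big).
\end{align}
By \eqref{band}, this is non-negative for $z\ge0$, and $\alpha\ge0$. Finally, $C(0)\ge0$ gives $p\ge\alpha^2\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:level}]
Let $\varphi\ge0$ be a bounded Borel function on $(0,\pi)$, extended by zero to the endpoints. The coarea formula \cite[Theorem 3.40]{AFP} and \eqref{degree} give
\begin{align}
 \int_{\R^3}\varphi(f)|\nabla f|\intd x&=\int_0^\pi\varphi A\intd t,\label{coarea}\\
 \int_{\R^3}\varphi(f)|J(U)|\intd x&\ge4\pi d\int_0^\pi\varphi\sin^2t\intd t.\label{jac}
\end{align}
By \eqref{jac}, the set $\{f>t\}$ has positive measure for $t<\pi$. Hence $R>0$.

Let $\nu$ be the image under $f$ of the Lebesgue measure on $G$, regarded as a measure on $(0,\pi)$. If $Z$ is a null set, then \eqref{coarea} shows that $\nabla f=0$ almost everywhere on $\{f\in Z\}$, so that $\nu(Z)=0$. Thus $\nu$ is absolutely continuous. It is also dominated by the measure $-\mathrm d(\frac{4\pi}3R^3)$, and therefore by the absolutely continuous part of that measure:
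\begin{align}\label{vol}
 \int_G\varphi(f)\intd x\le4\pi\int_0^\pi\varphi R^2|R'|\intd t .
\end{align}
Taking for $\varphi$ the indicator function of $\{R'=0\}$, we obtain from \eqref{vol} and \eqref{coarea} that $\int_{\{R'=0\}}A\intd t=0$. Since $A\ge4\pi R^2>0$, it follows that $R'<0$ almost everywhere.

Now apply \eqref{pointwise} at $x$ with the triple $(p,\alpha,\beta)(f(x))$, and integrate over $G\cap\{f\in I\}$. This set has finite measure. As $\nabla f$ and $J(U)$ vanish almost everywhere outside $G$, the estimates \eqref{coarea}--\eqref{vol} yield \eqref{level}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rearr}]
The bounds $0\le w\le e$ follow from $(0,0,0)\in\mathcal K$ and \eqref{amgm}. Under \eqref{band}, the triple \eqref{tangent} gives $2g(\alpha+\beta y)-p=e(g,y)$, so that $w=e$.

Choose a dense sequence in $\mathcal K$ that starts with $(0,0,0)$, and let $w_k$ be the maximum of $2g(\alpha+\beta y)-p$ over its first $k$ terms. Then $0\le w_k\uparrow w$. For each $t\in I\cap(\eps,\pi)$, select the first of these $k$ triples that attains $w_k$ at $g=1/|R'(t)|$ and $y=d\sin^2t/R(t)^2$. Since $A\ge4\pi R^2$, the integrand on the right of \eqref{level} is at least $4\pi w_k(g,y)R^2|R'|$. Letting $k\to\infty$ and $\eps\to0$ proves \eqref{rearr} by monotone convergence.
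\end{proof}

\section{The explicit lower bound}\label{sec:explicit}

We now define a curve $\lambda\mapsto(p,\alpha,\beta)(\lambda)$ of triples. Let
\begin{align}
 \lambda_0:=\frac1{\sqrt5},\qquad\lambda_1:=\big(2+\sqrt{3.88}\big)^{1/2}\in(1.99,2).
\end{align}
For $0<\lambda\le\lambda_0$, we take the triple of Lemma \ref{lem:triples}(i) with
\begin{align}
 \alpha=\lambda+\lambda^3 .
\end{align}
For $\lambda_0<\lambda\le\lambda_1$, we take the triple \eqref{tangent} with
\begin{align}\label{choice}
 y=\lambda^2,\qquad g^2=\frac{1.3y^2+3.8y-0.084}{1+2y},\qquad\text{so that}\qquad p=0.3y^2+1.8y-0.084 .
\end{align}
For $\lambda>\lambda_1$, we keep the triple at $\lambda_1$.

\begin{lemma}\label{lem:curve}
The curve just defined is bounded and lies in $\mathcal K$. The function $p$ is continuous and satisfies $p(\lambda)\le C\lambda^2$ for some constant $C$. We have $\alpha>0$ on $(0,\lambda_1)$ and $\alpha=0$ on $[\lambda_1,\infty)$.
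\end{lemma}

To this curve we associate the two functions
\begin{align}
 \Lambda(\lambda):=\frac{2\alpha(\lambda)}{\lambda^2}+2\beta(\lambda),\qquad
 M(\lambda):=\begin{cases}
 2/\lambda-8\lambda-2\lambda^3+6+3.04\sqrt5,&0<\lambda\le\lambda_0,\\
 3.6/\lambda+6-1.2\lambda,&\lambda_0\le\lambda\le\lambda_1,\\
 M(\lambda_1),&\lambda\ge\lambda_1 .
 \end{cases}
\end{align}
The function $M$ is continuous and positive, and away from $\lambda_0$ and $\lambda_1$ it satisfies
\begin{align}\label{Mprime}
 M'(\lambda)=-\frac{p'(\lambda)}{\lambda^3}.
\end{align}
It arises when the volume term of \eqref{level} is integrated by parts.

\begin{lemma}\label{lem:parts}
Let $U\in\mathcal A$ with $\mathcal N(U)\ne0$, and set $\lambda(t):=\sin t/R(t)$. Then, as $\eps\to0$,
\begin{align}\label{parts}
 \int_\eps^{\pi-\eps}p(\lambda)R^2|R'|\intd t\le\int_\eps^{\pi-\eps}M(\lambda)\cos t\,\sin^2t\intd t+o(1).
\end{align}
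\end{lemma}

The only computation in the proof of Theorem \ref{thm:main} is contained in the next statement, which is proved in Appendix \ref{sec:app}.

\begin{prop}\label{prop:ineq}
For all $\lambda>0$ we have $\displaystyle\Lambda(\lambda)\ge M(\lambda)+\frac{64}{M(\lambda)}-8.28$.
\end{prop}

\begin{proof}[Proof of Lemma \ref{lem:curve}]
On $(0,\lambda_0]$ we have $0<\alpha\le1.2/\sqrt5<1$, so Lemma \ref{lem:triples}(i) applies. Both formulas for $p$ give $0.288$ at $\lambda_0$.

It remains to check \eqref{band} for $0.2\le y\le\lambda_1^2$. First,
\begin{align}
 g^2-y=-\frac{0.7(y^2-4y+0.12)}{1+2y}
\end{align}
is positive for $0.2\le y<\lambda_1^2$ and vanishes at $y=\lambda_1^2$. This also proves the assertions about $\alpha$. Second, $|g^2-1-y|\le g$ is equivalent to $q(y)^2\le P(y)$, where
\begin{align}\label{P}
 q(y):=0.7y^2-0.8y+1.084>0,\qquad P(y):=(1+2y)^2g^2=2.6y^3+8.9y^2+3.632y-0.084 .
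\end{align}
For $0.2\le y\le1$, convexity gives $q\le0.984$, while $P\ge P(0.2)=1.0192$. For $1\le y\le4$, we have $q\le y^2$ and $y^4\le4y^3\le2.6y^3+8.9y^2\le P$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:parts}]
For $0<t<\pi$ and $r>0$, define the $C^1$ function
\begin{align}
 S(t,r):=\int_0^rp\Big(\frac{\sin t}\rho\Big)\rho^2\intd\rho=\sin^3t\;\sigma\Big(\frac{\sin t}r\Big),\qquad
 \sigma(\lambda):=\int_\lambda^\infty\frac{p(\mu)}{\mu^4}\intd\mu .
\end{align}
The function $3\sigma-p/\lambda^3$ is continuous, vanishes for $\lambda\ge\lambda_1$, and has derivative $-p'/\lambda^3$. By \eqref{Mprime}, it equals $M-M(\lambda_1)$. With $\lambda=\sin t/r$ we therefore have
\begin{align}
 \partial_rS=p(\lambda)r^2\ge0,\qquad\partial_tS=\big(M(\lambda)-M(\lambda_1)\big)\cos t\,\sin^2t,\qquad0\le S\le Cr\sin^2t .
\end{align}

Let $\Phi(t):=S(t,R(t))$. Since $R$ is positive and non-increasing, $\Phi(t)-Lt$ is non-increasing on $[\eps,\pi-\eps]$ for large $L$. Hence $\Phi(\pi-\eps)-\Phi(\eps)\le\int_\eps^{\pi-\eps}\Phi'\intd t$. Using $\Phi\ge0$ and $\int_\eps^{\pi-\eps}\cos t\,\sin^2t\intd t=0$, we obtain
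\begin{align}
 \int_\eps^{\pi-\eps}p(\lambda)R^2|R'|\intd t\le\int_\eps^{\pi-\eps}M(\lambda)\cos t\,\sin^2t\intd t+\Phi(\eps).
\end{align}
As $f\in L^6$, dominated convergence gives $\eps^6|\{f>\eps\}|\to0$. Consequently $\Phi(\eps)\le C\eps^2R(\eps)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:level} with $d=1$, $I=(\eps,\pi-\eps)$ and the triple at $\lambda(t)=\sin t/R(t)$. We have
\begin{align}
 2\alpha A+8\pi\beta\sin^2t=2\alpha\big(A-4\pi R^2\big)+4\pi\Lambda(\lambda)\sin^2t .
\end{align}
Since $W-D\ge0$ on $G$, Lemma \ref{lem:parts} gives
\begin{align}\label{almost}
 E(U)-\int_GD\intd x\ge2\int_I\alpha\big(A-4\pi R^2\big)\intd t+4\pi\int_I\big(\Lambda-M\cos t\big)\sin^2t\intd t-o(1).
\end{align}
By Proposition \ref{prop:ineq},
\begin{align}
 \Lambda-M\cos t\ge(1-\cos t)M+\frac{64}M-8.28\ge16\sqrt{1-\cos t}-8.28 .
\end{align}
The right-hand side no longer depends on $U$, and
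\begin{align}
 \int_0^\pi\big(16\sqrt{1-\cos t}-8.28\big)\sin^2t\intd t=\frac{256\sqrt2}{15}-4.14\,\pi=3\pi c_* .
\end{align}
Letting $\eps\to0$ in \eqref{almost} proves \eqref{main}.
\end{proof}

\section{The upper bound and the proofs of the corollaries}\label{sec:upper}

\begin{proof}[Proof of Corollary \ref{cor:twosided}]
The lower bound is Theorem \ref{thm:main}. For the upper bound, consider the hedgehog whose profile is the inverse of
\begin{align}
 r=\frac{\cos\phi}{\sqrt{\sin\phi}},\qquad\phi:=\frac f2\in\Big(0,\frac\pi2\Big].
\end{align}
It decays like $r^{-2}$. With $z:=\sin^2\phi$ we have $|\mathrm dr/\mathrm df|=\frac14(1+z)z^{-3/4}$, and thus
\begin{align}
 E_2&=8\pi\int_0^{\pi/2}\Big(\frac4{1+z}+2(1+z)\Big)z^{1/4}\cos^2\phi\intd\phi,\\
 E_4&=8\pi\int_0^{\pi/2}\Big(\frac{32}{1+z}+4(1+z)\Big)z^{7/4}\cos^2\phi\intd\phi .
\end{align}
For $0\le z\le1$ we use
\begin{align}
 \frac1{1+z}\le\frac{1+\frac29z(1-z)(z-\frac12)^2}{1+z}=1-\frac{17}{18}z+\frac23z^2-\frac29z^3 .
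\end{align}
The integrals $I_k:=\int_0^{\pi/2}\sin^k\phi\cos^2\phi\intd\phi=\frac12\mathrm B(\frac{k+1}2,\frac32)$ satisfy $I_{k+2}=\frac{k+1}{k+4}I_k$ and $I_{1/2}I_{7/2}=\frac{4\pi}{231}$. The averages of $z,z^2,z^3$ are therefore $\frac13,\frac7{39},\frac{77}{663}$ for the first weight and $\frac35,\frac{39}{95},\frac{663}{2185}$ for the second. This gives
\begin{align}
 E_2\le8\pi\cdot5.783\,I_{1/2},\qquad E_4\le8\pi\cdot26.867\,I_{7/2}.
\end{align}
Replacing $U$ by $U(\ell\,\cdot)$ turns the energy into $\ell^{-1}E_2+\ell E_4$. Optimizing in $\ell$ yields
\begin{align}
 \mathcal E_{\rm h}\le2\sqrt{E_2E_4}\le16\pi\Big(5.783\cdot26.867\cdot\frac{4\pi}{231}\Big)^{1/2}<1.2339\cdot12\pi^2 .
\end{align}
The remaining assertions follow from $1.2339/1.1808<1.045$ and $0.0531\cdot12\pi^2<6.3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mass}]
We split the quartic term as in \cite{Ha}. Theorem \ref{thm:main}, applied to $U(\sqrt\theta\,\cdot)$ when $\theta>0$, gives
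\begin{align}
 E_2(U)+\theta E_4(U)\ge12\pi^2c_*\sqrt\theta .
\end{align}
The integrand of $E_4$ is at least $3|J(U)|^{4/3}$, and the mass term equals $4m^2\sin^2(f/2)$. By the inequality of arithmetic and geometric means,
\begin{align}
 3(1-\theta)|J(U)|^{4/3}+4m^2\sin^2\frac f2\ge4(1-\theta)^{3/4}\Big(2m\sin\frac f2\Big)^{1/2}|J(U)| .
\end{align}
By \eqref{jac}, the integral of the right-hand side is at least
\begin{align}
 16\pi\sqrt{2m}\,(1-\theta)^{3/4}\int_0^\pi\Big(\sin\frac t2\Big)^{1/2}\sin^2t\intd t=12\pi^2\kappa\sqrt m\,(1-\theta)^{3/4}.
\end{align}
Adding the two estimates proves \eqref{mass}.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:ineq}}\label{sec:app}

Both $\Lambda$ and $M$ are constant on $[\lambda_1,\infty)$, because $\alpha$ vanishes there. It therefore suffices to treat the two remaining intervals.

\subsection{The interval $0<\lambda\le\lambda_0$}

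Here $\lambda<0.448$ and $\alpha\le1.2\lambda<0.537$, so that $\sqrt{1-\alpha}\ge0.68$. Hence
\begin{align}
 2\beta=2+4\sqrt{1-\alpha}=6-2\alpha-\frac{2\alpha^2}{(1+\sqrt{1-\alpha})^2}\ge6-2\lambda-2\lambda^3-1.04\lambda^2 .
\end{align}
Since $\Lambda=2/\lambda+2\lambda+2\beta$ and $12.797<6+3.04\sqrt5<12.798$, we obtain
\begin{align}
 \Lambda-M+8.28&\ge1.482+8\lambda-1.04\lambda^2>0,\\
 \lambda M&\ge2+12.797\lambda-8\lambda^2-2\lambda^4>0 .
\end{align}
We must show that the product of the left-hand sides is at least $64\lambda$. The product of the right-hand sides, minus $64\lambda$, equals
\begin{align}\label{sextic}
 2.964-29.034846\lambda+88.44\lambda^2-77.30888\lambda^3+5.356\lambda^4-16\lambda^5+2.08\lambda^6 .
\end{align}
On $[0,0.448]$ we have $16\lambda^2-5.356\lambda\le0.82$. Thus \eqref{sextic} is at least
\begin{align}
 2.964-29.035\lambda+88.44\lambda^2-78.13\lambda^3\ge(\lambda-0.241)^2(50.78-78.13\lambda)+0.014-0.022\lambda ,
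\end{align}
where the inequality holds coefficient by coefficient. The last expression is positive on $[0,0.448]$.

\subsection{The interval $\lambda_0<\lambda\le\lambda_1$}

By Lemma \ref{lem:triples}(ii) and \eqref{P}, we have $\Lambda=2\sqrt{P(\lambda^2)}/\lambda^2$. With $n:=3+5\lambda-\lambda^2>0$ we have $M=1.2n/\lambda$, and
\begin{align}
 \lambda n\Big(M+\frac{64}M-8.28\Big)&=1.2n^2+\frac{160}3\lambda^2-8.28\lambda n\notag\\
 &\le Q:=10.8+11.16\lambda+34.74\lambda^2-3.72\lambda^3+1.2\lambda^4 .
\end{align}
It is therefore enough to show that $\Delta:=4P(\lambda^2)n^2-\lambda^2Q^2\ge0$ for $0.447\le\lambda\le2$. Expanding in $x:=\lambda-1$ gives
\begin{align}
 \Delta={}&13.9356+67.0824x+456.9908x^2+1328.1792x^3+1371.4804x^4-128.3448x^5\notag\\
 &-1348.3092x^6-1071.8256x^7-316.4624x^8-5.472x^9+8.96x^{10}.
\end{align}

For $0\le x\le1$, the first five terms add up to at least $3237x^4$, and the negative terms to at least $-2871x^4$. Hence $\Delta\ge0$.

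For $x=-z$ with $0\le z\le0.553$, we drop the non-negative terms of degrees nine and ten. The terms of degrees four to eight add up to $z^4h(z)$, where
\begin{align}
 h(z):=1371.4804+128.3448z-1348.3092z^2+1071.8256z^3-316.4624z^4 .
\end{align}
On $[0,0.553]$ the function $h''$ is increasing, and $h''(0.553)<-300$. Thus $h$ is concave there, and $h\ge\min\{h(0),h(0.553)\}>1180$. It follows that
\begin{align}
 \Delta&\ge13.9356-67.0824z+456.9908z^2-1328.1792z^3+1180z^4\notag\\
 &\ge1180\big(z^2-0.5628z+0.02\big)^2+35z^2-41z+13 ,
\end{align}
where the second inequality again holds coefficient by coefficient. Since $41^2<4\cdot35\cdot13$, the last expression is positive. This completes the proof. \qed

\end{document}
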